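\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[2]{\left(\!\binom{#1}{#2}\!\right)}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\G}[1]{\mathcal G_{(#1)}}
\newcommand{\e}{\mathbf e}

\title{Intersection theorems for multisets\\ on small ground sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest $t$-intersecting families of $k$-multisets of an $m$-set are known when $m\ge 2k-t$. Put $d=k-t$. We find their size and structure when $m\ge\min\{k+1,2d\}$, and also for every $m$ when $t\ge(m-2)\lfloor d/2\rfloor$. The second result proves Kova\v{c}evi\'c's conjecture on optimal anticodes in the root lattice $A_n$, together with the cases of equality. In these ranges the largest families have the form conjectured by Meagher and Purdy. We show that their conjecture holds for all $k$ and $t$ if $m\le3$, and that it has counterexamples for every $m\ge4$.
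\end{abstract}

\section{Introduction}\label{intro}

This paper concerns $t$-intersecting families of $k$-multisets of $[m]$ when $m<2k-t$. Meagher and Purdy~\cite{MP16} described the largest families for $m\ge2k-t$ and conjectured a description for all $m$. We prove their conjecture when $m\ge k+1$, when $m\ge2(k-t)$, when $t\ge(m-2)\lfloor(k-t)/2\rfloor$ and when $m\le3$. The third range includes the isodiametric problem in the lattice $A_n$, which had been solved for $n\le3$.

We also show that the conjecture is false in general. The counterexamples show that our bound on $t$ cannot be lowered by one when $m\ge5$ and $k-t\ge2m-4$, and that the bound $m\ge2(k-t)$ is best possible up to a factor of four.

The rest of this section gives notation and earlier results. The main theorem is stated in Section~\ref{main}. Section~\ref{compression} deals with compression, and Section~\ref{kernels} proves a theorem on kernels that is valid for all parameters. The main theorem is proved in Section~\ref{proofs}. The counterexamples are in Section~\ref{counter}, and Section~\ref{open} describes what remains open.

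\subsection{Notation and definitions}

Throughout, $m\ge2$, $k>t\ge1$ and $d=k-t$. A multiset $A$ of $[m]=\{1,\dots,m\}$ is regarded as a vector of non-negative integers, with $A(i)$ the multiplicity of $i$. We write $|A|$ for the sum of the entries, $\min A$ for the least entry and $\e_i$ for the $i$th unit vector. Intersections and unions are given by the entrywise minimum and maximum. The number of $g$-multisets of an $n$-set is $\mc{n}{g}=\binom{n+g-1}{g}$.

A family of $k$-multisets is \textsl{$t$-intersecting} if $|A\cap B|\ge t$ for all members $A$ and $B$. Equivalently, its $\ell_1$-diameter is at most $2d$. A \textsl{largest family} is a $t$-intersecting family of $k$-multisets of $[m]$ of maximum size.

We give the $j$th copy of $i$ the \textsl{label} $(j-1)m+i$, and say that this label is in \textsl{column} $i$ and \textsl{row} $j$. A multiset is identified with its set of labels; this respects intersections and unions. Let $L_\ell$ be the multiset with labels $1,\dots,\ell$. A multiset is \textsl{balanced} if its $m$ entries differ by at most one, that is, if it is obtained from some $L_\ell$ by permuting $[m]$.

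The \textsl{deficit} of $A$ with respect to a multiset $T$ is the vector $\delta$ with $\delta(i)=\max\{T(i)-A(i),0\}$. If $A$ and $B$ have deficits $\delta$ and $\delta'$, then
\begin{equation}\label{deficit}
|A\cap B\cap T|=|T|-|\delta\cup\delta'|.
\end{equation}
For $0\le r\le d$ and a $(t+2r)$-multiset $T$, let
\[
\K(T,r)=\{A:\ |A|=k,\ |A\cap T|\ge t+r\},\qquad \G{r}=\K(L_{t+2r},r).
\]
The members of $\K(T,r)$ are the $k$-multisets whose deficit has size at most $r$, so this family is $t$-intersecting.

\subsection{Background}

Let $AK(n,k,t)$ be the maximum size of a $t$-intersecting family of $k$-subsets of $[n]$. We use the following part of the complete intersection theorem.

\begin{theorem}[Ahlswede and Khachatrian~\cite{AK97}]\label{AK}
Let $2\le t<k$ and $n\ge2k$. Every $t$-intersecting family of $k$-subsets of $[n]$ of size $AK(n,k,t)$ has the form $\{B:|B\cap X|\ge t+r\}$, where $|X|=t+2r$ and
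\[
r(n-2d-2)\le(d+1)(t-1)\le(r+1)(n-2d-2).
\]
\end{theorem}

For multisets, the case $t=1$ was settled for all $m$ and $k$ in~\cite{MP11}. Families with bounded multiplicities are studied in~\cite{LLCL}. For general $t$, the size in the next theorem is due to F\"uredi, Gerbner and Vizer, and the structure is due to Meagher and Purdy.

\begin{theorem}[\cite{FGV,MP16}]\label{old}
Let $t\ge2$ and $m\ge2k-t$. A largest family has $AK(m+k-1,k,t)$ members, and it equals $\K(T,r)$, where $T$ is a set or $r=0$.
\end{theorem}

Meagher and Purdy~\cite[Section~5]{MP16} conjectured that, for all $m$, $k$ and $t$, the maximum is attained by a family $\K(T,r)$. They also predicted that $T$ is balanced unless $\min T\ge r$.

When $t$ is large, the problem becomes one about a lattice. Write $p(x)$ for the sum of the positive entries of $x\in\mathbb Z^n$. With the metric $\max\{p(x-y),p(y-x)\}$, the space $\mathbb Z^n$ is isometric to the root lattice $A_n$ with its graph distance; the isometry appends the entry $-\sum x_i$. The set
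\[
S_n(u,v)=\{x\in\mathbb Z^n:\ p(x)\le u,\ p(-x)\le v\}
\]
has diameter $u+v$ and size $\sum_j\binom nj\binom uj\binom{v+n-j}{n-j}$ (see~\cite{KT}). Kova\v{c}evi\'c~\cite{Kov} conjectured that $S_n(\lceil d/2\rceil,\lfloor d/2\rfloor)$ is a largest set of diameter $d$ for all $n$ and $d$. He restated this as a problem on multisets, and proved the case $n=3$ without classifying the extremal sets.

\section{$t$-intersecting multisets}\label{main}

Our main result is the next theorem. Each of its first two ranges contains the range of Theorem~\ref{old}. We write $s_r=|S_{m-1}(d-r,r)|$.

\begin{theorem}\label{mainthm}
Let $2\le t<k$ and $d=k-t$. Suppose that at least one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $m\ge k+1$;
\item $m\ge2d$;
\item $t\ge(m-2)\lfloor d/2\rfloor$;
\item $m\le3$.
\end{enumerate}
Then every $t$-intersecting family $\F$ of $k$-multisets of $[m]$ satisfies
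\[
|\F|\le\max_{0\le r\le d}|\G{r}|.
\]
Equality holds if and only if $\F=\K(T,r)$, where $r$ attains the maximum and either $T$ is balanced or $\min T\ge r$. The maximum is $AK(m+k-1,k,t)$ in case~\textup{(a)}, and $s_{\lfloor d/2\rfloor}$ in case~\textup{(c)}.
\end{theorem}

\begin{cor}\label{lattice}
For all $n,d\ge1$, a subset of $\mathbb Z^n\cong A_n$ of diameter at most $d$ has at most $|S_n(\lceil d/2\rceil,\lfloor d/2\rfloor)|$ points. Equality holds only for the translates of $S_n(\lceil d/2\rceil,\lfloor d/2\rfloor)$ and of its negative.
\end{cor}

We first record how the numbers $s_r$ enter. The map $A\mapsto(A(i)-T(i))_{i<m}$ is a bijection from the integer vectors with sum $k$ and deficit of size at most $r$ onto $S_{m-1}(d-r,r)$. The family $\K(T,r)$ consists of those vectors that are non-negative. Hence $|\K(T,r)|\le s_r$, with equality if $\min T\ge r$.

If $\min T\ge r$, then also $\min L_{t+2r}\ge r$. So every family $\K(T,r)$ with $T$ balanced or $\min T\ge r$ has size $|\G r|$. Apart from the two values of the maximum, it is therefore enough to prove that every largest family is of this kind.

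\begin{lemma}\label{difference}
Let $1\le r\le d$, $n=m-1$ and $b=d-r+1$. Then
\[
s_r-s_{r-1}=\frac{b-r}{n}\sum_{j\ge1}\binom nj\binom{r-1}{j-1}\mc{n-j}{b}.
\]
In particular, $s_r$ is largest for $r\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$, and only for these values if $m\ge3$.
\end{lemma}

\begin{proof}
Let $\Phi=\frac{X}{1-X}+\frac1{1-Y}=\frac{1-XY}{(1-X)(1-Y)}$. Then $s_r$ is the coefficient of $X^rY^{d-r}$ in $\frac{\Phi^n}{(1-X)(1-Y)}$. Thus $s_r-s_{r-1}$ is the coefficient of $X^rY^b$ in
\[
\frac{(Y-X)\Phi^n}{(1-X)(1-Y)}=\frac1n\left(Y\frac{\partial}{\partial Y}-X\frac{\partial}{\partial X}\right)\Phi^n.
\]
The sum in the lemma is the coefficient of $X^rY^b$ in $\Phi^n$, and it is positive for $n\ge2$.
\end{proof}

\section{Compression}\label{compression}

We use the symmetrization of F\"uredi, Gerbner and Vizer~\cite[Section~2.1]{FGV}. Fix $i<j$. For a multiset $z$ of $[m]\setminus\{i,j\}$, the \textsl{line} $z$ consists of the $k$-multisets that agree with $z$ outside columns $i$ and $j$. Order each line by the position of $A(i)-A(j)$ in the list $0,1,-1,2,-2,\dots$. The family $C_{ij}(\F)$ is obtained by replacing the members of $\F$ on each line with the initial segment of the same size.

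If the line $z$ meets $\F$, let $\alpha(z)$ and $\beta(z)$ be the least values of $A(i)$ and $A(j)$ among the members of $\F$ on it. Let $\gamma(z)$ be the number of its points that are not in $\F$. Then $\alpha(z)+\beta(z)\le\gamma(z)$.

\begin{lemma}[\cite{FGV}]\label{preserve}
If $\F$ is $t$-intersecting, then so is $C_{ij}(\F)$.
\end{lemma}

\begin{proof}
For $A$ on $z$ and $B$ on $z'$,
\[
|A\cap B|=|z\cap z'|+\min\{A(i)+B(j),\ A(j)+B(i),\ k-|z|,\ k-|z'|\}.
\]
For some such pair in $\F$, one of the first two terms in the minimum is at most $\lfloor(\gamma(z)+\gamma(z'))/2\rfloor$. In $C_{ij}(\F)$ we have $A(i)\ge\lceil\gamma(z)/2\rceil$ and $A(j)\ge\lfloor\gamma(z)/2\rfloor$, and similarly for $B$. So both terms are at least this number.
\end{proof}

On a line, the sum of the labels of $A$ is $\frac m4\big(A(i)-A(j)-\frac{j-i}m\big)^2$ plus a constant, so it increases strictly along our order. Hence finitely many operations $C_{ij}$ turn any family into one that is fixed by all of them. We call such a family \textsl{compressed}. It has the following property.

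\begin{quote}
(M) If some copies are moved from one column of a member to another, and the largest label gained is less than the largest label lost, then the result is a member.
\end{quote}

The next lemma allows us to undo compressions. Call $(T,r)$ \textsl{regular} if $\min T\ge r$, or $T$ is a set, or $T$ is balanced and $m\ge2r+1$. A connectivity argument is used for a similar purpose in~\cite[Section~4]{MP16}.

\begin{lemma}\label{undo}
Let $t\ge2$ and let $\F$ be a largest family with $C_{ij}(\F)=\K(T,r)$, where $(T,r)$ is regular. Then $\F=\K(T',r)$, where either $T'$ is obtained from $T$ by permuting $[m]$, or both $\min T$ and $\min T'$ are at least $r$.
\end{lemma}

\begin{proof}
Let $T^\circ$ be the part of $T$ outside columns $i$ and $j$. Put $\tau=T(i)+T(j)$ and $q=\min\{T(i),T(j),r\}$. For a line $z$, let $r-\rho(z)$ be the size of the deficit of $z$ with respect to $T^\circ$. A point $A$ of this line is in $\K(T,r)$ if and only if
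\begin{equation}\label{section}
\rho(z)\ge0,\quad k-|z|\ge\tau-\rho(z),\quad A(i)\ge T(i)-\rho(z),\quad A(j)\ge T(j)-\rho(z).
\end{equation}
The first two conditions hold for every line that meets $\F$.

A \textsl{hub} is a line $y$ obtained by removing from $T^\circ$ one copy each of $r-q$ distinct elements. It has $\rho(y)=q$ and $k-|y|=\tau-q+d-r$. By~\eqref{section} it meets $\F$, and $\gamma(y)=\tau-2q$. Say that a line $z$ meeting $\F$ is \textsl{adjacent} to $y$ if their deficits have disjoint supports.

We claim that every such $z$ is adjacent to a hub, and that the hubs form a connected graph. If $q=r$, there is one hub, and it has deficit zero. If $q<r$, then $T$ is balanced. Let $n$ be the size of the support of $T^\circ$. If $T$ is a set, then $n=t+2r-\tau\ge2r+1-q$. Otherwise $q\ge1$ and $n=m-2\ge2r-1$. In both cases $n\ge r+(r-q)$, which gives a hub adjacent to $z$. Also $n>2(r-q)$, so the Kneser graph formed by the hubs is connected. This proves the claim.

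Let $A\in\F$ lie on a line $z$ adjacent to the hub $y$. Then $|y\cap z|=t-\tau+q+\rho(z)$. Intersecting $A$ with the two extreme members of $\F$ on $y$ gives
\[
A(i)\ge\tau-q-\beta(y)-\rho(z)\ge q+\alpha(y)-\rho(z),\qquad A(j)\ge\tau-q-\alpha(y)-\rho(z).
\]
When $z$ is a hub, the first inequality gives $\alpha(z)\ge\alpha(y)$. So $\alpha$ has the same value $\alpha_0$ on all hubs. Let $T'$ agree with $T$, except that $T'(i)=q+\alpha_0$ and $T'(j)=\tau-q-\alpha_0$. By~\eqref{section} we have $\F\subseteq\K(T',r)$, and equality follows as $\F$ is largest.

Both new entries are at least $q$. So if $\min T\ge r$, then $\min T'\ge r$. Otherwise $T$ is balanced and $\tau\le2q+1$, so the new entries are $T(i)$ and $T(j)$ in some order.
\end{proof}

\section{Kernels}\label{kernels}

For $0\le a\le b\le\infty$, with $a$ finite, define
\begin{align*}
\kappa_{a,b}(A,B)&=|A\cap L_a|+|B\cap L_a|-a+|A\cap B\cap(a,b]|\\
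&=|A\cap B\cap L_b|-|L_a\setminus(A\cup B)|,
\end{align*}
where $(a,b]$ is an interval of labels. This number is at most $|A\cap B|$. We call $(a,b)$ a \textsl{window} for $\F$ if $\kappa_{a,b}(A,B)\ge t$ for all $A,B\in\F$. Decreasing $a$ or increasing $b$ gives another window. The pair $(0,b)$ is a window exactly when $L_b$ is a $t$-kernel in the sense of~\cite{FGV}. A largest family with window $(a,b)$ cannot be enlarged, so it has the following property.

\begin{quote}
(W) Whether a $k$-multiset $A$ is a member depends only on $|A\cap L_a|$ and $A\cap(a,b]$.
\end{quote}

The next theorem places no restriction on $m$, $k$ or $t$. Its proof adapts the generating set method of Ahlswede and Khachatrian~\cite{AK97}, including their averaging over a coordinate. The additional point is that a whole part of a column may be shifted, which gains the factor $e/p$ in the final count.

\begin{theorem}\label{kernel}
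Every compressed largest family has $(0,k+1)$ as a window.
\end{theorem}

\begin{proof}
Let $\F$ be such a family and let $\ell$ be least such that $(0,\ell)$ is a window. Suppose that $\ell\ge k+2$. Let $T=L_\ell$ and let $c$ be the column of $\ell$, so that $T(c)$ is the largest entry of $T$. Let $\D$ be the set of deficits of members of $\F$ with respect to $T$. By~\eqref{deficit},
\[
|\delta\cup\delta'|\le\ell-t\qquad(\delta,\delta'\in\D).
\]
By (W), every $k$-multiset with deficit in $\D$ is in $\F$. Call $\delta,\delta'\in\D$ \textsl{partners} if $\delta(c)=\delta'(c)=0$ and $|\delta\cup\delta'|=\ell-t$. Call a vector \textsl{critical} if it has a partner. Critical vectors exist by the choice of $\ell$.

Partners have disjoint supports. Indeed, suppose that $0<\delta(i)\le\delta'(i)$. Take a member $A$ with deficit $\delta$, and move $A(c)-T(c)+\delta(i)$ copies from column $c$ to column $i$. By (M), the result is a member. Its deficit is $\delta-\delta(i)\e_i+\delta(i)\e_c$, whose union with $\delta'$ has size greater than $\ell-t$. This is impossible.

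Every vector in $\D$ has size at least $\ell-k>0$. So the support $P$ of a critical vector $\delta$ is non-empty, and some column lies outside $P\cup\{c\}$. Putting all labels above $\ell$ in that column gives a member $A$ with deficit $\delta$ and $A(c)=T(c)$. Applying (M) to $A$, we get
\begin{equation}\label{shift}
\delta-s\e_i+s\e_c\in\D\qquad(i\in P,\ 0\le s\le\delta(i)).
\end{equation}
The \textsl{offspring} of $\delta$ are the vectors
\[
\eta=\delta-(s-1)\e_i+s\e_c\qquad(i\in P,\ 1\le s\le\delta(i)).
\]
Each is contained in $T$ and has support $P\cup\{c\}$ and size $|\delta|+1$. It is not in $\D$, since its union with a partner of $\delta$ has size $\ell-t+1$. By~\eqref{shift}, both $\eta-\e_i$ and $\eta-\e_c$ are in $\D$.

Suppose that $\zeta\in\D$ and $|\eta\cup\zeta|>\ell-t$. The last observation forces $|\eta\cup\zeta|=\ell-t+1$, $\zeta(i)<\eta(i)$ and $\zeta(c)<\eta(c)$. Since $\eta(i)+\eta(c)=\delta(i)+1$, it follows that $|\delta\cup\zeta|=\ell-t+\zeta(c)$. Thus $\zeta(c)=0$, and $\zeta$ is a partner of $\delta$.

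Next, suppose that $\eta'$ is an offspring of a critical vector $\delta'$ and that $|\eta\cup\eta'|>\ell-t$. By symmetry, let $\eta'(c)\le\eta(c)$. Then $\eta\cup\eta'=\eta\cup(\eta'-\e_c)$, so $\eta'-\e_c$ is a partner of $\delta$. In particular it vanishes at $c$, so it equals $\delta'$. Hence $\delta$ and $\delta'$ are partners.

For each $x\in[m]\setminus\{c\}$, form $\F_x$ from $\F$ as follows. Delete the members whose deficit is critical and vanishes at $x$. Add every $k$-multiset whose deficit is an offspring of a critical vector that does not vanish at $x$. Since partners have disjoint supports, the last two paragraphs show that $\F_x$ is $t$-intersecting.

Suppose that there are $N>0$ critical vectors of size $e$ with a given support $P$ of size $p$, where $1\le p\le m-2$. They give $eN$ triples $(\delta,i,s)$, and a triple is determined by $\eta$ and $i$. So they have at least $eN/p$ distinct offspring. Put $f=k-\ell+e$. Each of the $N$ vectors is the deficit of $\mc{m-p}{f}$ multisets, and each offspring is the deficit of $\mc{m-p-1}{f+1}$ multisets. Summed over $x$, the number of members deleted on account of $(P,e)$ is $(m-1-p)N\mc{m-p}{f}$. The number added is at least
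\[
p\cdot\frac{eN}{p}\mc{m-p-1}{f+1}=\frac{e}{f+1}\,(m-1-p)N\mc{m-p}{f}.
\]
This is larger, because $\ell\ge k+2$ gives $e>f+1$. Different pairs $(P,e)$ have different offspring. So $|\F_x|>|\F|$ for some $x$, a contradiction.
\end{proof}

We need two more facts about windows.

\begin{lemma}\label{swap}
Let $\F$ be compressed with window $(a,b)$, where $b$ is finite, and let $A,B\in\F$.
\begin{enumerate}[\upshape(i)]
\item If $\kappa_{a,b}(A,B)=t$, then there are no labels $a<h<p\le b$ with $h\notin A\cup B$ and $p\in A\cap B$.
\item If $b-a\le m$, then $|A\cap L_\ell|+|B\cap L_\ell|\ge\ell+t$ for some $\ell\in[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a<h<p\le b$, $h\notin A\cup B$ and $p\in A\cap B$. Let $h$ be in row $u$ and column $c$, and let $p$ be in row $v\ge u$ and column $c'$. Form $A'$ from $A$ by setting
\[
A'(c)=A(c')-(v-u),\qquad A'(c')=A(c)+(v-u).
\]
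The largest labels lost and gained are $p+jm$ and $h+jm$, where $j=A(c')-v$. So $A'\in\F$ by (M). Columns $c$ and $c'$ contribute at least $A(c)+B(c)-(u-1)$ and $v$ to $\kappa_{a,b}(A,B)$. Together they contribute at most $B(c)+A'(c')$ to $\kappa_{a,b}(A',B)$. Hence $\kappa_{a,b}(A',B)<\kappa_{a,b}(A,B)$, which proves~(i).

If $b-a\le m$, then $|A'\cap L_a|=|A\cap L_a|$, and the only change in $(a,b]$ is that $h$ replaces $p$. Let $\psi(\ell)=|A\cap L_\ell|+|B\cap L_\ell|-\ell$. Choose $h$ and $p$ so that every label between them is in exactly one of $A$ and $B$. Replacing $A$ by $A'$ raises $\psi$ from $\psi(h-1)-1$ to $\psi(h-1)$ on $[h,p-1]$, and changes no other value on $[a,b]$. So the maximum of $\psi$ on $[a,b]$ is unchanged, while $|A\cap B\cap(a,b]|$ decreases. Repeat until no such labels $h$ and $p$ exist. The maximum is then equal to $\kappa_{a,b}$ of the final pair, which is at least $t$.
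\end{proof}

\begin{lemma}\label{short}
If a compressed largest family $\F$ has a window $(a,a+2)$, then $\F=\G r$ for some $r$ with $a\le t+2r\le a+2$.
\end{lemma}

\begin{proof}
Put $s=\lceil(a+t)/2\rceil$ and $W=\{a+1,a+2\}$. Every member $A$ satisfies $2|A\cap L_a|-a+|A\cap W|\ge t$, so $|A\cap L_a|\ge s-1$.

Let $a+t$ be even. If $|A\cap L_a|\ge s$ for all members, take $\ell=a$. Otherwise some member $B$ has $|B\cap L_a|=s-1$. Then $\kappa_{a,a+2}(A,B)\ge t$ gives $|A\cap L_{a+2}|\ge s+1$ for all members $A$, and we take $\ell=a+2$.

Let $a+t$ be odd. A member $A$ with $|A\cap L_a|=s-1$ meets $W$. By Lemma~\ref{swap}(i) with $B=A$, it contains $a+1$. Take $\ell=a+1$.

In each case $\ell+t$ is even and $|A\cap L_\ell|\ge(\ell+t)/2$ for all members. So $r=(\ell-t)/2$ satisfies $0\le r\le d$ and $\F\subseteq\G r$. Equality follows as $\F$ is largest.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

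In this section $t\ge2$. By Lemmas~\ref{preserve} and~\ref{undo}, to find the structure of all largest families it is enough to show that each compressed one is $\K(T,r)$ with $(T,r)$ regular.

\subsection{The case $m\ge k+1$}

Given Theorem~\ref{kernel}, we can follow the argument of Meagher and Purdy~\cite{MP16}. Let $n=m+k-1\ge2k$. There is a bijection $\varphi$ from the $k$-subsets of $[n]$ to the $k$-multisets of $[m]$ such that $\varphi(B)$ has support $B\cap[m]$~\cite{MP11}. Indeed, each $s$-subset of $[m]$ arises $\binom{k-1}{k-s}$ times on either side.

Let $\F$ be a compressed largest family. By Theorem~\ref{kernel}, any two sets in $\varphi^{-1}(\F)$ share at least $t$ points of $[m]$. So $|\F|\le AK(n,k,t)$. Since $n-2d-2\ge2(t-1)$, the values of $r$ in Theorem~\ref{AK} satisfy $2r\le d+1$. Thus $t+2r\le k+1\le m$, and $\G r$ attains the bound for some such $r$.

It follows that $\varphi^{-1}(\F)=\{B:|B\cap X|\ge t+r\}$, where $|X|=t+2r$. As $n\ge2k-t$, every $t$-subset of $X$ is the intersection of two sets in this family. Hence $X\subseteq[m]$ and $\F=\K(X,r)$. This proves case~(a).

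\subsection{The case $m\le3$}

Let $\F$ be any largest family, let $g_i=\min_{A\in\F}A(i)$ and put $r=t-\sum_ig_i$. If $r\le0$, then all members contain a fixed $t$-multiset $T$, so $\F=\K(T,0)$. This always happens for $m=2$, since two members meet in at most $g_1+g_2$ elements.

Let $m=3$ and $r>0$. Intersecting $A\in\F$ with a member that attains $g_i$ gives $A(i)\le g_i+d$. The numbers $g_i+d-A(i)$ have sum $2d-r$. If $r>d$, then $|\F|<\mc3d=|\G0|$, which is impossible. So $r\le d$. Put $T(i)=g_i+r$, so that $|T|=t+2r$. The bounds $g_i\le A(i)\le g_i+d$ show that the sum of $T(i)-A(i)$ over any one or two columns is at most $r$. The sum over all three is $2r-d\le r$. Hence $\F=\K(T,r)$ with $\min T\ge r$. This proves case~(d).

\subsection{The case $t\ge(m-2)\lfloor d/2\rfloor$}

\begin{lemma}\label{largek}
If $k\ge m(d+2)$, then every largest family is $\K(T,r)$ with $\min T\ge r$.
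\end{lemma}

\begin{proof}
We may assume that $m\ge4$ and, by Lemma~\ref{undo}, that the largest family $\F$ is compressed. In a family of $\ell_1$-diameter at most $2d$ with constant coordinate sum, each coordinate varies by at most $d$. So any such family can be translated to a family of $k$-multisets, as $k\ge md$. Thus no such family is larger than $\F$.

For $A\in\F$, put $\bar A(i)=k-A(m+1-i)$. These vectors form a compressed family of $\bar k$-multisets, where $\bar k=(m-1)k$. By the previous paragraph, it is a largest $(\bar k-d)$-intersecting family. A label $p\le mk$ is in $\bar A$ if and only if $mk+1-p\notin A$. Applied to this family, Theorem~\ref{kernel} says that $A\cup B$ contains at most $d+1$ of the labels $k,\dots,mk$, for all $A,B\in\F$. Hence
\[
\kappa_{k-1,\infty}(A,B)=2k-|A\cup B\cup L_{k-1}|\ge t.
\]
So both $(0,k+1)$ and $(k-1,\infty)$ are windows for $\F$.

By (W), two kinds of change keep a multiset in $\F$. We may move all its labels above $k+1$ to any column in which it contains the whole of $L_{k+1}$. We may also move all its deficit with respect to $L_{k-1}$ to any column in which it has no label above $k-1$. There is room for this, because the deficit has size at most $d+1\le\min L_{k-1}$. Neither change affects $|A\cap L_{k-1}|$ or $A\cap\{k,k+1\}$.

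Let $i$ and $j$ be two columns containing neither $k$ nor $k+1$. We can bring any member $A$ to a form with all its deficit in column $i$ and all its labels above $k+1$ in column $j$. If $A$ misses $k$ or $k+1$, move the deficit to the column of that label, then the labels above $k+1$ to column $j$, and then the deficit to column $i$. Otherwise, move the labels above $k+1$ to the column of $k$, then the deficit to column $i$, and then the labels above $k+1$ to column $j$.

Do this to $A$, and do the same to a member $B$ with $i$ and $j$ interchanged. The resulting members meet in exactly $\kappa_{k-1,k+1}(A,B)$ elements. So $(k-1,k+1)$ is a window. By Lemma~\ref{short}, $\F=\G r$ with $t+2r\ge k-1$, and then $\min L_{t+2r}>d\ge r$.
\end{proof}

Now let $t\ge(m-2)\lfloor d/2\rfloor$. For $r=\lfloor d/2\rfloor$ we have $t+2r\ge mr$, so $|\G r|=s_r$. Let $\F$ be a largest family. Add $N$ copies of $1$ to every member, with $N$ so large that Lemma~\ref{largek} applies to $k+N$ and $t+N$. That lemma and Lemma~\ref{difference} give $|\F|\le s_{\lfloor d/2\rfloor}$. So equality holds, and the translated family is $\K(T,r)$ for some $T$ and $r$ with $\min T\ge r$. Its least first coordinate is $T(1)-r$, so $T(1)-N\ge r$ and $\F=\K(T-N\e_1,r)$. This proves case~(c).

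Corollary~\ref{lattice} follows from Lemmas~\ref{largek} and~\ref{difference}. Take $m=n+1$, embed the given set in $A_n$, and translate it to a family of $k$-multisets with $k$ large. (For $n=1$, all the sets $S_1(d-r,r)$ are translates of one another.)

\subsection{The case $m\ge2d$}

By case~(a), we may assume that $k\ge m$. Then case~(c) covers $d\le2$, so we assume that $D=d-1\ge2$.

Let $\F$ be a compressed largest family. Among its windows $(a,b)$ with $b\le k+1$, choose one with $w=b-a$ least; one exists by Theorem~\ref{kernel}. If $w\le2$, then $(b-2,b)$ is a window, and Lemma~\ref{short} gives $\F=\G r$ with $2r\le d+1$. This pair is regular, since $m\ge2d\ge2r+1$. So we suppose that $w\ge3$ and derive a contradiction.

We use exchanges at both ends of the window. They correspond to the generating set and pushing--pulling methods of Ahlswede and Khachatrian~\cite{AK97,AK99}. Instead of comparing with a particular $\G r$, we show that the two ends impose incompatible conditions.

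\medskip\noindent\textbf{Step 1: the exchanges.}
Let $W=(a,b]$. The \textsl{type} of a $k$-multiset $A$ is $(e,J)$, where $e=|L_a\setminus A|$ and $J=A\cap W$. Let $N(X)$ be the number of $k$-multisets of type $X$. By (W), $\F$ is a union of types. For multisets of types $X=(e,J)$ and $Y=(e',J')$, the value of $\kappa_{a,b}$ is
\[
\kappa(X,Y)=a-e-e'+|J\cap J'|.
\]
Suppose that $X$ and $Y$ occur in $\F$ and that $\kappa(X,Y)=t$; we allow $X=Y$.
\begin{itemize}
\item If $a+1\notin J\cup J'$, we call $X$ and $Y$ \textsl{lower partners}. By Lemma~\ref{swap}(i), $J\cap J'=\emptyset$, so $e+e'=a-t$. The \textsl{depth} of $X$ is $e$, and we put $X^+=(e+1,J\cup\{a+1\})$.
\item If $b\in J\cap J'$, we call $X$ and $Y$ \textsl{upper partners}. By Lemma~\ref{swap}(i), $J\cup J'=W$. The \textsl{depth} of $X$ is $E=e+|W\setminus J|$, and the two depths satisfy $E+E'=b-t$. We put $X^+=(e,J\setminus\{b\})$.
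\end{itemize}
A \textsl{lower} or \textsl{upper} type is one with a partner of that kind; the two kinds are always treated separately. Both kinds exist by the minimality of $w$. For lower partners we have
\begin{equation}\label{width}
w\le k+1-a=d+1-e-e'.
\end{equation}
In particular $w\le m$, so the labels of $W$ are in distinct columns.

For either kind, $\kappa(X^+,Y^+)=\kappa(X,Y)-1$. For any type $Y$ in $\F$, we have $\kappa(X^+,Y)<t$ if and only if $Y$ is a partner of $X$. In particular, $X^+$ does not occur in $\F$. Let $\U$ be a set of types of one kind that is disjoint from the set $\U'$ of their partners. Deleting the types in $\U'$ and adding $X^+$ for each $X\in\U$ leaves a $t$-intersecting family. Hence
\begin{equation}\label{exchange}
\sum_{X\in\U}N(X^+)\le\sum_{Y\in\U'}N(Y).
\end{equation}

\medskip\noindent\textbf{Step 2: counting upper types.}
Let $X$ be an upper type of depth $E$, whose partners have depth $E'$. Its multisets have $f=d-E'$ labels above $b$; similarly $d-E\ge0$. Let $c$ be the column of $b$. Let $\delta$ be the deficit, with respect to $L_b$, of a multiset of type $X$, and let $p\le E$ be the size of its support. There are $\mc{m-p}{f}$ multisets with deficit $\delta$. There are $\mc{m-p-1}{f+1}$ with deficit $\delta+\e_c$, and these have type $X^+$. The ratio of the first number to the second is $(f+1)/(m-p-1)$. So
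\begin{equation}\label{upper}
N(X)\le\frac{d+1-E'}{2d-1-E}\,N(X^+).
\end{equation}

\medskip\noindent\textbf{Step 3: counting lower types.}
Let $X=(e,J)$ be a lower type whose partners have depth $e'$. Put $\sigma=D+e'$, which is at most $m-d-1+e'$. We show that
\begin{equation}\label{lower}
N(X)\le\rho(e,e')N(X^+),\qquad
\rho(e,e')=\frac{e+1}{\sigma}\left(1+\frac{e(2D+1)}{\sigma(\sigma+1)}\right).
\end{equation}
Let $T=L_a$, let $c$ be the column of $a+1$, and let $q=T(c)=\min T$. Multisets of type $X$ or $X^+$ have $g=k-a+e-|J|\le d-e'$ labels above $b$. Therefore
\[
N(X)=\sum_\delta\mc{n(\delta)}{g}.
\]
Here $\delta$ runs over the $e$-multisets contained in $T$ that vanish on the columns of $J$. The number $n(\delta)$ is $|J|$ plus the number of columns that miss $W$ and on which $\delta$ vanishes. The same formula holds for $X^+$, with $e+1$ and $J\cup\{a+1\}$ in place of $e$ and $J$. Write $N(X)=N_0+N_1$, where $N_1$ collects the terms with $\delta(c)=q\ge1$.

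Call a column $i\ne c$ \textsl{free} for $\delta$ if it is not a column of $J$, $T(i)\ge1$ and $\delta(i)=0$. If $q\ge1$, then $|J|\le w-1\le d-e-e'$ by~\eqref{width}. So there are at least $m-1-|J|-e\ge\sigma$ free columns, and at least $\sigma+1$ if $\delta(c)\ge1$. If $q=0$, then $T$ has $a$ non-zero entries, and any label of $J$ in one of those columns lies in $(m,k+1]$. So there are at least $a-e-(k+1-m)=m-d-1+e'\ge\sigma$ free columns.

For $\delta$ counted in $N_0$ and a free column $i$, set the entry at $c$ to $0$ and the entry at $i$ to $\delta(c)+1\le T(i)$. This gives a term of $N(X^+)$. The value of $n$ does not decrease, since column $c$ is gained and at most column $i$ is lost. Each term arises from at most $e+1$ pairs $(\delta,i)$. Hence $\sigma N_0\le(e+1)N(X^+)$.

For $\delta$ counted in $N_1$ and a free column $i$, the vector $\delta-\e_c+\e_i$ is counted in $N_0$, and it arises from at most $e$ pairs. The value $n=n(\delta)$ decreases by at most one. By~\eqref{width}, $n-1\ge m-w-e\ge\sigma$, so
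\[
\mc{n}{g}\Big/\mc{n-1}{g}=1+\frac{g}{n-1}\le1+\frac{d-e'}{\sigma}=\frac{2D+1}{\sigma}.
\]
Hence $(\sigma+1)N_1\le e(2D+1)N_0/\sigma$. The two estimates give~\eqref{lower}.

\medskip\noindent\textbf{Step 4: partners have equal depths.}
Suppose that two partners have different depths. Apply~\eqref{exchange} to all types of that kind with the first depth, and then to all those with the second. It follows that the product of the two corresponding factors in~\eqref{upper} or~\eqref{lower} is at least $1$.

For upper types the product is less than $1$, since $d+1<2d-1$. For lower types we have $\rho(e,e')\le(e+1)(D+e'+2e)/(D+e')^2$, with strict inequality if $e>0$. Thus
\[
\rho(e,e')\rho(e',e)<\frac{(e+1)(D+e+2e')}{(D+e)^2}\cdot\frac{(e'+1)(D+e'+2e)}{(D+e')^2}.
\]
By~\eqref{width}, $e+e'\le D-1$. In the first fraction, the denominator minus the numerator is $(D+e)(D-1)-2e'(e+1)$. This is non-negative, because $D-1\ge e'$, and $D+e\ge2(e+1)$ when $e'\ge1$. By symmetry the second fraction is also at most $1$. So the product is less than $1$, a contradiction.

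\medskip\noindent\textbf{Step 5: the two ends are incompatible.}
By Step~4, all lower types have one depth $e_0$ and all upper types have one depth $e_1$, where $a=t+2e_0$ and $b=t+2e_1$. So $w=2h$, where $h=e_1-e_0\ge2$. By~\eqref{width}, $2e_0\le D-2$ and $h-1\le D/2$.

Let $\rho_0$ and $\rho_1$ be the factors in~\eqref{lower} and~\eqref{upper} for these depths. We have
\[
(D+e_0)(D+e_0+1)-2e_0(2D+1)=(D-e_0)^2+D-e_0\ge0
\]
and $e_1\ge2$. Therefore
\[
\rho_0\le\frac32\cdot\frac{e_0+1}{D+e_0}\le\frac12+\frac1{3D-2},\qquad
\rho_1\le\frac{D}{2D-1}=\frac12+\frac1{4D-2}.
\]
So $\rho_1<1$ and $\rho_0+\rho_1<1+2/D\le h/(h-1)$. Put $x=\lfloor\rho_1(h-1)\rfloor$ and $y=h-1-x$. Then $x,y\ge0$, and
\[
x+1>\rho_1(h-1),\qquad y+1>\rho_0(h-1).
\]

We claim that some upper type misses at most $x$ labels of $(a+y,b]$. Suppose not. Every upper type contains $b$. So each misses at least $x+1$, and contains at most $h-1$, of the $h+x$ labels in $I=(a+y,b-1]$. For $p\in I$, apply~\eqref{exchange} to the upper types that miss $p$; all their partners contain $p$. Summing over $p$, we obtain
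\[
(x+1)\sum_XN(X^+)\le(h-1)\sum_XN(X)\le\rho_1(h-1)\sum_XN(X^+),
\]
where $X$ runs over all upper types. This contradicts the choice of $x$.

Similarly, some lower type contains at most $y$ labels of $(a,b-x]$. Here we apply~\eqref{exchange} to the lower types that contain $p$, for each of the $h+y$ labels $p\in(a+1,b-x]$, and use $y+1>\rho_0(h-1)$.

Let $A$ and $B$ be members with these upper and lower types, respectively. Then $|A\cap L_b|=t+e_1$ and $|B\cap L_a|=t+e_0$. So for $a\le\ell\le b$,
\[
|A\cap L_\ell|+|B\cap L_\ell|-\ell-t=|(\ell,b]\setminus A|+|B\cap(a,\ell]|-h.
\]
We bound the sum of the first two terms on the right. If $a+y\le\ell\le b-x$, it is at most $x+y$. If $\ell<a+y$, it is at most $x+(a+y-\ell)+(\ell-a)$. If $\ell>b-x$, it is at most $(b-\ell)+y+(\ell-b+x)$. Each bound equals $h-1$, so the right side is always negative. This contradicts Lemma~\ref{swap}(ii), and completes the proof of Theorem~\ref{mainthm}. \qed

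\section{Counterexamples}\label{counter}

The conjecture of Meagher and Purdy can fail immediately below range~(c).

\begin{theorem}\label{false}
Let $m\ge4$ and $d\ge2m-4$, with $d$ odd if $m=4$. Let $t=(m-2)\lfloor d/2\rfloor-1$ and $k=t+d$. Then no family $\K(T,r)$ is a largest family.
\end{theorem}

\begin{proof}
First let $r\ge\lfloor d/2\rfloor$, so that $r\ge m-2$. Since $|T|=t+2r<mr$, some column $c$ has $T(c)<r$. As $m-1\le r+1\le|T|-T(c)$, there is an $(r+1)$-multiset $\delta$ contained in $T$ whose support is the support of $T$ with $c$ removed. The $k$-multiset
\begin{equation}\label{extra}
A=T-\delta+(d-r+1)\e_c
\end{equation}
is not in $\K(T,r)$. Let $\delta'$ be the deficit of a member of $\K(T,r)$. Either $|\delta'|<r$, or $|\delta'|=r>T(c)$ and the supports of $\delta$ and $\delta'$ meet. In both cases $|\delta\cup\delta'|\le2r$. By~\eqref{deficit}, $A$ can be added to $\K(T,r)$, so this family is not largest.

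Now put $r=\lfloor d/2\rfloor$. By Lemma~\ref{difference}, every family $\K(T,r')$ with $r'<r$ has at most $s_{r-1}$ members. We construct a larger family. Let $T=(r,\dots,r,r-1)$, $n=m-1$ and $b=d-r+1$. An integer vector with sum $k$ and deficit of size at most $r$ has a negative entry exactly when its deficit is $r\e_m$. So
\[
|\K(T,r)|=s_r-\binom{b+n-2}{n-1}.
\]
Add all $\binom{r}{n-1}$ multisets~\eqref{extra} with $c=m$. The deficits of any two of them have a union of size at most $2(r+1)-n\le2r$, so the new family is $t$-intersecting. With $C=\binom{b+n-3}{n-2}$, its size is
\[
s_r-\sum_{x=r}^{b+n-3}\binom{x}{n-2}>s_r-(b-r+n-2)C.
\]
On the other hand, the terms $j=1,2$ in Lemma~\ref{difference} give
\[
s_r-s_{r-1}\ge(b-r)C+(n-2)C\cdot\frac{b-r}{b}\left(1+\frac{(n-1)(r-1)}2\right).
\]
Either $b=r+2$, $n\ge3$ and $r\ge2$, or else $b=r+1$, $n\ge4$ and $r\ge3$. In both cases $(b-r)\big(1+(n-1)(r-1)/2\big)\ge b$. Hence $s_r-s_{r-1}\ge(b-r+n-2)C$, and the new family has more than $s_{r-1}$ members.
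\end{proof}

For example, let $m=4$, $k=8$ and $t=3$. The families $\K(T,r)$ with $r\le1$ have at most $80$ members, and those with $r\ge2$ can all be enlarged. The family $\K((2,2,2,1),2)$ has $82$ members, and $(1,1,1,5)$ can be added to it.

\section{Open questions}\label{open}

We have not determined the largest families when
\[
4\le m\le k,\qquad m<2d\qquad\text{and}\qquad 2\le t<(m-2)\lfloor d/2\rfloor.
\]
By Theorem~\ref{false}, an answer in this range must involve families other than $\K(T,r)$. We do not claim that the families constructed in its proof are largest. Theorem~\ref{kernel} still applies, so some largest family always has a balanced $t$-kernel of size $k+1$.

The conjecture of Meagher and Purdy holds for every $t$ when $m\ge2d$, and it fails for some $t$ when $5\le m\le d/2+2$. It would be interesting to know where the change occurs, and in particular whether $m\ge d+2$ is enough.

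\end{document}
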